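\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}

\begin{document}

\title[A corrected energy for indirect chemotaxis]
{A corrected energy and finite-time blow-up for radial indirect chemotaxis in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mao--Liu--Li (2026) proved that radial solutions of
\begin{equation*}
\begin{cases}
u_t=\Delta u-\nabla\cdot(u\nabla v),\\
v_t=\Delta v-v+w,\\
w_t=\Delta w-w+u
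\end{cases}
\end{equation*}
in $B_R\subset\mathbb R^4$, under Neumann conditions, blow up in finite time when their initial energy is low, and that this occurs at every mass $m>64\pi^2$. We give a short and elementary proof. After the energy is corrected by a small multiple of $\|w-(1-\Delta)^{-1}u\|_2^2$, it satisfies a differential inequality that has no global solution. No a priori bounds on the signals and no spacetime estimates are needed. As a result, the energy threshold depends only on $m$ and $R$, and the lifespan is exponentially small in the size of the initial energy.
\end{abstract}

\maketitle

\section{Introduction}

This note deals with finite-time blow-up in the chemotaxis system with indirect signal production
\begin{equation}\label{sys}
\begin{cases}
u_t=\Delta u-\nabla\cdot(u\nabla v)&\text{for }x\in\Omega,\ t>0,\\
v_t=\Delta v-v+w&\text{for }x\in\Omega,\ t>0,\\
w_t=\Delta w-w+u&\text{for }x\in\Omega,\ t>0,\\
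\partial_\nu u=\partial_\nu v=\partial_\nu w=0&\text{for }x\in\partial\Omega,\ t>0,\\
(u,v,w)(x,0)=(u_0,v_0,w_0)(x)&\text{for }x\in\Omega,
\end{cases}
\end{equation}
where $\Omega=B_R\subset\mathbb R^4$ and $R>0$. For $m>0$, let $\mathcal I(m,R)$ be the set of nonnegative radial triples $(u_0,v_0,w_0)\in C(\bar\Omega)\times C^2(\bar\Omega)\times C^2(\bar\Omega)$ with $\int_\Omega u_0=m$ and $\partial_\nu v_0=\partial_\nu w_0=0$ on $\partial\Omega$. We write $A=-\Delta+1$ for the Neumann operator and $T_{\max}$ for the maximal existence time.

In the classical Keller--Segel system, the cells produce the attractant themselves. For that system, Winkler \cite{Winkler2013} obtained radial finite-time blow-up in dimensions $n\ge3$ by bounding the negative energy by a sublinear power of its dissipation. Mizoguchi--Winkler \cite{MW} treated the disk, where the mass in excess of $8\pi$ near the origin has to be estimated. Blow-up criteria in terms of stationary energies are given in \cite{Mizoguchi2020,LinZhang}.

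For \eqref{sys}, Fujie--Senba \cite{FS2017} found the energy and dissipation
\begin{equation}\label{eq:FD}
\begin{aligned}
\cF&=\int_\Omega u\ln u-\int_\Omega uv+\frac12\|Av\|_2^2+\frac12\|w-Av\|_2^2,\\
\cD&=\int_\Omega u|\nabla(\ln u-v)|^2+2\int_\Omega\bigl(|\nabla v_t|^2+v_t^2\bigr),
\end{aligned}
\end{equation}
and proved that radial solutions are bounded if $m<64\pi^2$. Under mixed boundary conditions, they obtained supercritical solutions that blow up in finite or infinite time \cite{FS2019}. The obstacle to Winkler's method is that $\cD$ does not control $w_t$. Mao--Liu--Li overcame it with inequalities integrated in time, first for $n\ge5$ \cite{MLL2025} and then in the critical dimension $n=4$ \cite{MLL2026}.

We reprove the main theorem of \cite{MLL2026} by a different route. We change the energy so that its dissipation controls what is missing, and then argue pointwise in time.

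\subsection*{An inequality for the density alone}

For positive $u\in C^1(\bar\Omega)$, put
\begin{equation}\label{eq:EJ}
\cE[u]=\int_\Omega u\ln u-\frac12\|A^{-1}u\|_2^2,\qquad
J[u]=\|\nabla u-u\nabla A^{-2}u\|_1 .
\end{equation}
These are the energy and the total flux when both signals are in equilibrium with $u$.

\begin{proposition}\label{prop:static}
There is $C>0$, depending only on $R$, such that every positive radial $u\in C^1(\bar\Omega)$ with $\int_\Omega u=m$ satisfies
\begin{equation}\label{eq:static}
-\cE[u]\le C(1+m^2)\ln\left(e+\frac{J[u]}{1+m^2}\right).
\end{equation}
\end{proposition}

This is a variant of \cite[Proposition~4.1]{MLL2026}. The plan of its proof comes from that paper and from \cite{MW}: one reduces the energy to the local mass excess by a relative entropy inequality, and bounds the excess by a local virial identity. We shorten both steps, using Hardy's integration by parts and a kernel symmetrization of the kind familiar from \cite{SS}.

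\subsection*{Main results}

The distance of $w$ from equilibrium is measured by
\begin{equation*}
h=w-A^{-1}u=-A^{-1}w_t .
\end{equation*}
The new step is the following estimate.

\begin{proposition}\label{prop:closed}
There are $c_R\in(0,1/4]$ and $C_R>0$, depending only on $R$, with the following property. Let $m>0$, $\varepsilon=c_R/(1+m^2)$ and $\beta=C_R(1+m^2)$. For all data in $\mathcal I(m,R)$, the function
\begin{equation*}
\cG=-\cF-\varepsilon\|h\|_2^2
\end{equation*}
satisfies $\cG'\ge0$ and
\begin{equation}\label{eq:closed}
-\cF+\frac14\|h\|_2^2\le\beta\bigl[1+\ln(1+\cG')\bigr]
\quad\text{for }t\in(0,T_{\max}).
\end{equation}
\end{proposition}

When $\cF\le0$, the left side of \eqref{eq:closed} dominates $|\cG|$, and not only $\cG$. Thus $\cG$ would cross the whole real line in bounded time, and its initial value plays no role.

\begin{theorem}\label{thm:main}
Let $R>0$ and $\Omega=B_R\subset\mathbb R^4$, and let $\cF(0)$ be the energy \eqref{eq:FD} of the initial data.
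\begin{enumerate}
\item[(i)] Let $m>0$, and let $\beta$ be as in Proposition~\ref{prop:closed}. If $(u_0,v_0,w_0)\in\mathcal I(m,R)$ and $\cF(0)\le-2\beta$, then the solution of \eqref{sys} blows up in finite time, and
\begin{equation}\label{eq:lifespan}
T_{\max}\le4\beta\exp\left(2+\frac{\cF(0)}{2\beta}\right)\le4e\beta .
\end{equation}
\item[(ii)] If $m>64\pi^2$, then $\mathcal I(m,R)$ contains smooth, strictly positive data whose solution blows up in finite time.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite[Theorem~1.4]{MLL2026}, part (ii) is the same. Part (i) there assumes in addition that $\|w_0\|_{W^{1,5/4}}+\|v_0\|_{W^{2,7/4}}\le L$, and states that $\cF(0)\le-K(m,R,L)$ implies $T_{\max}\le T(m,R,L)$. Theorem~\ref{thm:main} gives this with $K=2\beta$ and $T=4e\beta$ for every $L$.
\end{remark}

\begin{remark}
The proof in \cite{MLL2026} controls $\|A^{-3/4}(A^2v-u)\|_2$ in square mean over time. For this it uses a cross functional, domains of fractional powers, $L^p$--$L^q$ estimates for the Neumann and Dirichlet heat semigroups, and uniform Sobolev bounds for both signals. We replace all of these by one test of the equation for $h$ against $h$ (Lemma~\ref{lem:h}). In part (ii), an arbitrary rescaled bump replaces the explicit profiles and the energy computation of \cite{FS2019}.

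Two of our devices have precedents. Completing the square in the signal energy appears in \cite{CC} and \cite[Lemma~4.3]{MLL2026}; the latter paper discards the squares, whereas we need them. Comparing a parabolic signal with $A^{-1}u$ is known from global existence proofs for related models, such as \cite{FJ}.
\end{remark}

Section~\ref{sec:static} proves Proposition~\ref{prop:static}. Section~\ref{sec:dynamic} recalls the local theory of \cite{FS2017}, which is the only result on chemotaxis that we use without proof, and then proves Proposition~\ref{prop:closed} and Theorem~\ref{thm:main}.

\section{Spatial estimates for the reduced energy}\label{sec:static}

From now on, $C$ denotes positive constants that depend only on $R$. We write $a_\pm=\max\{\pm a,0\}$ and $\|f\|_{W^{1,2}}^2=\|\nabla f\|_2^2+\|f\|_2^2$. For radial integrands, $\mathrm dx=2\pi^2r^3\dd r$.

Recall that $A^{-1}$ is symmetric, preserves nonnegativity and radial symmetry, and is a contraction on each $L^p(\Omega)$. If $f\in C(\bar\Omega)$ is radial and $\psi=A^{-1}f$, then integration over $B_r$ and H\"older's inequality give
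\begin{equation}\label{eq:radial}
-r^3\psi_r(r)=\int_0^rs^3(f-\psi)\dd s,\qquad
|\psi_r(r)|\le Cr^{1-4/p}\|f\|_p
\quad\text{for }p\in[1,4].
\end{equation}

In this section $u$ is as in Proposition~\ref{prop:static}, and
\begin{equation*}
\xi=A^{-1}u,\qquad z=A^{-1}\xi,\qquad
U(r)=\int_0^rs^3u(s)\dd s,\qquad P=4U-\frac{U^2}8 .
\end{equation*}
Thus $U(R)=m/(2\pi^2)$, and $P(r)<0$ exactly when $B_r$ carries mass greater than $64\pi^2$. We start with pointwise bounds for the two potentials.

\begin{lemma}\label{lem:potentials}
For $r\in(0,R]$, one has $0\le\xi(r)\le Cm/r^2$, $0\le z(r)\le Cm/r$ and
\begin{equation}\label{eq:xi-lower}
\xi(r)\ge\frac12\int_0^R\frac{\mathrm dU(s)}{\max\{r,s\}^2}-\frac{Cm}r .
\end{equation}
\end{lemma}

\begin{proof}
Each of $\xi$ and $z$ is nonnegative with integral at most $m$, and so is at most $Cm$ at some radius in $[R/2,R]$. We integrate the gradient bound in \eqref{eq:radial} from that radius. The choice $p=1$ gives $\xi\le Cm/r^2$. Hence $\|\xi\|_{4/3}\le Cm$, and the choice $p=4/3$ gives $z\le Cm/r$.

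The identity in \eqref{eq:radial} now yields $-\xi_r\ge U/r^3-Cm/r$. Since $\xi(R)\ge0$, Fubini's theorem shows that
\begin{equation*}
\xi(r)+Cm\ln\frac Rr\ge\int_r^R\frac{U(\sigma)}{\sigma^3}\dd\sigma
=\frac12\int_0^R\left(\frac1{\max\{r,s\}^2}-\frac1{R^2}\right)\mathrm dU(s).
\end{equation*}
This implies \eqref{eq:xi-lower}, because $1+\ln(R/r)\le R/r$.
\end{proof}

Next, $\cE[u]$ can be very negative only on account of the radii at which $P<0$.

\begin{lemma}\label{lem:reduction}
One has
\begin{equation*}
-\cE[u]\le C(1+m^2)+4\pi^2\int_0^R\frac{P_-}r\dd r .
\end{equation*}
\end{lemma}

\begin{proof}
We have $\xi\ge0$, $\xi(R)\le Cm$ and $-r^3\xi_r\le U$. Integration by parts and Young's inequality therefore give
\begin{align*}
\int_0^Rr^3\xi^2\dd r
&=\frac{R^4\xi(R)^2}4-\frac12\int_0^Rr^4\xi\xi_r\dd r
\le Cm^2+\frac12\int_0^Rr\xi U\dd r\\
&\le Cm^2+\frac12\int_0^Rr^3\xi^2\dd r+\frac18\int_0^R\frac{U^2}r\dd r .
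\end{align*}
Since $\ln u=\ln(rU')-4\ln r$, another integration by parts gives
\begin{equation*}
\int_0^Rr^3u\ln u\dd r=\int_0^RU'\ln(rU')\dd r+4\int_0^R\frac Ur\dd r-4U(R)\ln R .
\end{equation*}
Combining these and writing $P=|P|-2P_-$, we find
\begin{equation*}
\frac{\cE[u]}{2\pi^2}\ge\int_0^R\left(U'\ln(rU')+\frac{|P|}r\right)\mathrm dr
-2\int_0^R\frac{P_-}r\dd r-C(1+m^2).
\end{equation*}
By $\ln x\le x$ with $x=|P|/(rU')$, the first integral is at least
\begin{equation*}
\int_0^RU'\ln|P|\dd r=\int_0^{U(R)}\ln\Bigl|4\sigma-\frac{\sigma^2}8\Bigr|\dd\sigma
\ge-\int_0^\infty\Bigl(\ln\Bigl|4\sigma-\frac{\sigma^2}8\Bigr|\Bigr)_-\dd\sigma .
\end{equation*}
The last integral is a finite absolute constant.
\end{proof}

The negative part of $P$ is in turn controlled by the flux.

\begin{lemma}\label{lem:mass}
For $\rho\in(0,R]$, one has $P_-(\rho)\le C\rho\,(m^2+J[u])$.
\end{lemma}

\begin{proof}
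By \eqref{eq:radial} and Lemma~\ref{lem:potentials},
\begin{equation*}
-rz_r(r)=\frac1{r^2}\int_0^r\sigma^3(\xi-z)\dd\sigma\ge\int_0^Rk(r,s)\dd U(s)-Cmr,
\end{equation*}
where
\begin{equation*}
k(r,s)=\frac1{2r^2}\int_0^r\frac{\sigma^3\dd\sigma}{\max\{\sigma,s\}^2}
=\begin{cases}
r^2/(8s^2)&\text{if }r\le s,\\
1/4-s^2/(8r^2)&\text{if }r\ge s.
\end{cases}
\end{equation*}
Since $k\ge0$ and $k(r,s)+k(s,r)=1/4$, it follows that
\begin{equation*}
-\int_0^\rho rz_r\dd U(r)\ge\int_0^\rho\!\!\int_0^\rho k(r,s)\dd U(s)\dd U(r)-Cm^2\rho
=\frac{U(\rho)^2}8-Cm^2\rho .
\end{equation*}
Integrating $(r^4u)_r$ over $(0,\rho)$, we conclude that
\begin{align*}
0\le\rho^4u(\rho)&=4U(\rho)+\int_0^\rho rz_r\dd U(r)+\int_0^\rho r^4(u_r-uz_r)\dd r\\
&\le P(\rho)+Cm^2\rho+\rho J[u].\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:static}]
Let $\Lambda=e+J[u]/(1+m^2)$. Lemma~\ref{lem:mass} and the bound $P_-\le U^2/8\le m^2$ give $P_-(r)\le C(1+m^2)\min\{1,\Lambda r/R\}$. Since
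\begin{equation*}
\int_0^R\min\Bigl\{1,\frac{\Lambda r}R\Bigr\}\frac{\mathrm dr}r=1+\ln\Lambda\le2\ln\Lambda,
\end{equation*}
Lemma~\ref{lem:reduction} yields \eqref{eq:static}.
\end{proof}

\section{The corrected energy and blow-up}\label{sec:dynamic}

Fix $(u_0,v_0,w_0)\in\mathcal I(m,R)$. By \cite[Section~4 and Proposition~6.1]{FS2017} (see also \cite[Section~2]{MLL2025}), problem \eqref{sys} has a unique maximal classical solution. It is radial and continuous on $\bar\Omega\times[0,T_{\max})$, and it is smooth and positive for $t>0$. If $T_{\max}<\infty$, then $\|u(t)\|_\infty$ is unbounded as $t\nearrow T_{\max}$. Moreover,
\begin{equation}\label{eq:identity}
\int_\Omega u=m,\qquad \cF'=-\cD\quad\text{for }t\in(0,T_{\max}).
\end{equation}
The energy is continuous at $t=0$. Indeed, Duhamel's formula gives
\begin{equation*}
Av(t)=e^{-tA}(Av_0+tAw_0)+\int_0^t(t-s)Ae^{-(t-s)A}u(s)\dd s,
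\end{equation*}
and $\tau Ae^{-\tau A}$ has norm at most $1$ on $L^2(\Omega)$, so $Av(t)\to Av_0$ in $L^2(\Omega)$. In particular, $\cF(t)\le\cF(0)$ for all $t\in(0,T_{\max})$.

\subsection{Temporal estimate for the signal error}

Let $j=\nabla u-u\nabla v$, so that $u_t=\nabla\cdot j$ and $j\cdot\nu=0$ on $\partial\Omega$. We shall use the two bounds
\begin{equation}\label{eq:two}
\|j\|_1\le\sqrt{m\cD},\qquad
\|\nabla A^{-1}f\|_\infty\le C\|f\|_{W^{1,2}}\quad\text{for radial }f\in C^1(\bar\Omega).
\end{equation}
The first is the Cauchy--Schwarz inequality. The second follows from \eqref{eq:radial} with $p=4$ and the embedding $W^{1,2}(\Omega)\hookrightarrow L^4(\Omega)$.

\begin{lemma}\label{lem:h}
There is $C_0>0$, depending only on $R$, such that
\begin{equation*}
\frac{\mathrm d}{\mathrm dt}\|h\|_2^2+\|h\|_{W^{1,2}}^2\le C_0m\cD
\quad\text{for }t\in(0,T_{\max}).
\end{equation*}
\end{lemma}

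\begin{proof}
Since $w_t=u-Aw=-Ah$, we have $h_t+Ah=-A^{-1}u_t$. Testing with $h$ and using \eqref{eq:two}, we obtain
\begin{equation*}
\frac12\frac{\mathrm d}{\mathrm dt}\|h\|_2^2+\|h\|_{W^{1,2}}^2
=-\int_\Omega u_t\,A^{-1}h=\int_\Omega j\cdot\nabla A^{-1}h
\le C\sqrt{m\cD}\,\|h\|_{W^{1,2}} .
\end{equation*}
Young's inequality completes the proof.
\end{proof}

\subsection{The closed differential inequality and its consequences}

\begin{proof}[Proof of Proposition~\ref{prop:closed}]
Take $c_R=\min\{1/4,1/(2C_0)\}$, so that $\varepsilon C_0m\le1/2$. By \eqref{eq:identity} and Lemma~\ref{lem:h},
\begin{equation}\label{eq:Gprime}
\cG'\ge(1-\varepsilon C_0m)\cD+\varepsilon\|h\|_{W^{1,2}}^2
\ge\varepsilon\bigl(\cD+\|h\|_{W^{1,2}}^2\bigr)\ge0 .
\end{equation}
The second equation in \eqref{sys} reads $w-Av=v_t$, that is,
\begin{equation}\label{eq:error}
Av-A^{-1}u=h-v_t .
\end{equation}
As $\int_\Omega uv=\int_\Omega(A^{-1}u)(Av)$, completing the square in \eqref{eq:FD} gives
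\begin{equation}\label{eq:square}
\cF=\cE[u]+\frac12\|h-v_t\|_2^2+\frac12\|v_t\|_2^2\ge\cE[u]+\frac14\|h\|_2^2 .
\end{equation}
Equation \eqref{eq:error} also shows that $\nabla u-u\nabla A^{-2}u=j+u\nabla A^{-1}(h-v_t)$. By \eqref{eq:two},
\begin{equation*}
J[u]\le\sqrt{m\cD}+Cm\bigl(\|h\|_{W^{1,2}}+\|v_t\|_{W^{1,2}}\bigr).
\end{equation*}
Since $\|v_t\|_{W^{1,2}}^2\le\cD$, we infer from \eqref{eq:Gprime} that
\begin{equation*}
\left(\frac{J[u]}{1+m^2}\right)^2\le C\,\frac{\cD+\|h\|_{W^{1,2}}^2}{1+m^2}\le C\cG' .
\end{equation*}
Now \eqref{eq:square} and Proposition~\ref{prop:static} yield
\begin{equation*}
-\cF+\frac14\|h\|_2^2\le-\cE[u]\le C(1+m^2)\ln\bigl(e+\sqrt{C\cG'}\bigr),
\end{equation*}
which implies \eqref{eq:closed} for a suitable $C_R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(i)]
Let $Y=-\cF+\frac14\|h\|_2^2$. Since $\cF\le\cF(0)\le-2\beta$ and $\varepsilon\le1/4$, we have both
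\begin{equation*}
Y\ge-\cF(0)\ge2\beta\qquad\text{and}\qquad Y\ge|\cG| .
\end{equation*}
Hence \eqref{eq:closed} gives
\begin{equation*}
\cG'\ge e^{Y/\beta-1}-1\ge e^{Y/\beta-2}\ge\exp\left(\frac{|\cG|-\cF(0)}{2\beta}-2\right).
\end{equation*}
For $0<t_1<t_2<T_{\max}$, it follows that
\begin{equation*}
(t_2-t_1)\exp\left(-\frac{\cF(0)}{2\beta}-2\right)
\le\int_{t_1}^{t_2}e^{-|\cG|/(2\beta)}\cG'\dd t
\le\int_{\mathbb R}e^{-|\sigma|/(2\beta)}\dd\sigma=4\beta .
\end{equation*}
Letting $t_1\searrow0$ and $t_2\nearrow T_{\max}$ proves \eqref{eq:lifespan}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(ii)]
Fix $\mu\in(64\pi^2,m)$ and a nonnegative radial $\phi\in C_c^\infty(B_1)$ with $\int\phi=1$. For $0<\delta<\min\{1,R\}$, set
\begin{equation*}
u_0(x)=\frac\mu{\delta^4}\,\phi\Bigl(\frac x\delta\Bigr)+\frac{m-\mu}{|\Omega|},\qquad
w_0=A^{-1}u_0,\qquad v_0=A^{-1}w_0 .
\end{equation*}
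These functions are smooth on $\bar\Omega$ and bounded below by $(m-\mu)/|\Omega|$. The triple belongs to $\mathcal I(m,R)$, and $\cF(0)=\cE[u_0]$. Below, $O(\cdot)$ refers to the limit $\delta\searrow0$.

The ball $B_\delta$ carries mass $\mu+O(\delta^4)$, and $u_0=O(\delta^{-4})$ there. Outside it, $u_0$ is a fixed constant. Therefore
\begin{equation*}
\int_\Omega u_0\ln u_0\le4\mu\ln\frac1\delta+O(1).
\end{equation*}
Put $a=\mu/(4\pi^2)$. For $r\in[\delta,R]$, inequality \eqref{eq:xi-lower} applied to $u_0$ gives $w_0\ge ar^{-2}-Cm/r$, whence
\begin{equation*}
w_0^2\ge2ar^{-2}w_0-a^2r^{-4}\ge a^2r^{-4}-Camr^{-3}.
\end{equation*}
Thus $\frac12\|w_0\|_2^2\ge\pi^2a^2\ln(1/\delta)-O(1)$, and
\begin{equation*}
\cF(0)\le4\mu\Bigl(1-\frac\mu{64\pi^2}\Bigr)\ln\frac1\delta+O(1)\to-\infty .
\end{equation*}
Part (i) applies once $\delta$ is small enough.
\end{proof}

\begin{remark}
The spacetime estimate of \cite[Proposition~1.3]{MLL2026} was not needed above, but it also follows, for all data in $\mathcal I(m,R)$ and with no dependence on $L$. Let $\eta=\exp(-\|h\|_2^2/(4\beta))\in(0,1]$. Exponentiating \eqref{eq:closed} gives
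\begin{equation*}
e^{-\cF/\beta-1}\le\eta\,(1+\cG')\le1+\cD+4\varepsilon\beta\eta' .
\end{equation*}
Since $\varepsilon\beta=c_RC_R$, integration yields $\int_0^se^{(-\cF)_+/\beta-1}\dd t\le2s+C+\int_0^s\cD\dd t$. By Jensen's inequality, for $s\in(0,T_{\max})$,
\begin{equation*}
\int_0^s(-\cF)_+\dd t\le C(1+m^2)\,s\left[1+\ln\left(1+\frac{1+\int_0^s\cD\dd t}s\right)\right].
\end{equation*}
\end{remark}

\end{document}
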